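\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ulim}{\operatorname{lim\,sup}^{*}}

\begin{document}

\title[Free boundary problems as nonlocal equations: a short proof]{Free boundary problems as nonlocal parabolic equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang-Lara, Guillen and Schwab proved that one and two phase flows of Hele-Shaw type whose interface is a graph are equivalent to a nonlocal parabolic equation, are well posed, and preserve every modulus of continuity. We give a short proof of their theorem. It uses only the translation invariance, monotonicity and continuity of the nonlocal operator. One insertion lemma, based on the Lasry--Lions regularization, yields both the comparison principle and the equivalence of the two notions of solution. We need no Lipschitz estimate for the operator and no min-max formula, and we never evaluate the operator on a nonsmooth graph. As a by-product, the hypothesis of rotational invariance is removed.
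\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a simpler proof of the main theorem of Chang-Lara, Guillen and Schwab \cite[Theorem 1.1]{CGS}, which concerns the following free boundary problems. Fix $T>0$ and $L\in(0,\infty]$, and let $\Sigma=\R^d\times(0,L)$, with bottom $\Gamma_0$ and top $\Gamma_L$. The unknown $U:\overline\Sigma\times[0,T]\to\R$ solves
\begin{align}\label{eq:FB}
\begin{cases}
F_1(D^2U,\nabla U)=0 &\text{in } \{U>0\},\\
F_2(D^2U,\nabla U)=0 &\text{in } \{U\le 0\}^\circ,\\
V=G(\partial_n^+U,\partial_n^-U) &\text{on } \partial\{U>0\},
\end{cases}
\qquad U=1 \text{ on }\Gamma_0,\quad U=-1\text{ on }\Gamma_L .
\end{align}
Here $V$ is the outward normal velocity of $\{U>0\}$, and $\partial_n^\pm U\ge0$ are the slopes of $U$ on the two sides of the interface. The case $L=\infty$ stands for the one-phase problem. There $U=0$ outside the positive phase, $F_2$ and $\Gamma_L$ are absent, and $G$ depends only on its first argument.

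Suppose that $\{U(\cdot,t)>0\}$ is the region under the graph of $f(\cdot,t)$. Then $U=U_f$ is determined by $f$ through a Dirichlet problem. With $I^\pm(f,x)=\partial_n^\pm U_f(x,f(x))$, the velocity law formally becomes
\begin{align}\label{eq:P}
\partial_t f=J(f):=G\big(I^+(f),I^-(f)\big)\sqrt{1+|\nabla f|^2}\qquad\text{in }\R^d\times(0,T].
\end{align}
As in \cite{CGS}, graphs are always bounded and stay away from $\partial\Sigma$. We call a function \emph{admissible} if its values lie in a compact subinterval of $(0,L)$.

\begin{theorem}\label{thm:main}
Let $F_1,F_2$ be uniformly elliptic and let $G$ be continuous and monotone, as in the assumptions of Section \ref{sec:assume}. The following hold for both the one-phase and the two-phase problem.
\begin{enumerate}[(i)]
\item Let $f$ be continuous and admissible on $\R^d\times[0,T]$. Then $U_f$ is a viscosity solution of \eqref{eq:FB} if and only if $f$ is a viscosity solution of \eqref{eq:P}.
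\item If $f$ is such a solution and $f(\cdot,0)$ has a modulus of continuity $\omega$, then $f(\cdot,t)$ has the modulus $\omega$ for every $t\in[0,T]$.
\item Let $f_0$ be admissible and have a modulus of continuity. Then \eqref{eq:P} has exactly one viscosity solution $f$ with $f(\cdot,0)=f_0$. Moreover, $U_f$ is the only viscosity solution of \eqref{eq:FB} whose free boundary is a continuous admissible graph starting from the graph of $f_0$.
\end{enumerate}
\end{theorem}

\begin{rem}
The two notions of viscosity solution are taken from \cite{CGS} and are recalled in Sections \ref{sec:comparison} and \ref{sec:FB}. Our hypotheses are weaker than those of \cite{CGS}, where the $F_i$ are also rotationally invariant in the Hessian variable and $G$ is Lipschitz and strictly monotone.
\end{rem}

\begin{rem}
The ingredients of the proof have the following origins.
\begin{itemize}
\item The operator $J$, its monotonicity, and the deduction of (ii) from a comparison principle come from \cite{CGS}. We reprove everything that we use from that paper.
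\item Placing a $C^{1,1}$ object between a subsolution and a supersolution is an idea of Ilmanen \cite{Ilm}. It was applied to nonlocal flows of sets in \cite{Car,CR,CL,TZ}. The regularization we use is due to Lasry and Lions \cite{LL}, and Bernard \cite{Ber} observed that it gives Ilmanen's lemma.
\item Existence is Ishii's version of Perron's method \cite{Ish}, as in \cite{CGS,Sil}. The local barrier of Section \ref{sec:FB} is of a kind that is standard in free boundary theory; see for instance \cite{DS}.
\item Our contribution is the form of insertion in Lemma \ref{lem:insert}, and the observation that this lemma and a compactness argument replace all the quantitative analysis of $J$.
\end{itemize}
\end{rem}

\subsection{A note on the method}
In \cite{CGS}, a subsolution and a supersolution are replaced by their sup- and inf-convolutions, and $J$ is evaluated on these two nonsmooth functions. This requires three pieces of analysis:
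\begin{itemize}
\item the differentiability of $U_f$ at a point where $f$ is only pointwise $C^{1,\gamma}$;
\item a Lipschitz estimate for $I^\pm$, proved by rotating the domain;
\item a decay estimate for the influence of distant values of $f$.
\end{itemize}
We instead test the subsolution and the supersolution with translates of \emph{one} $C^{1,1}$ function. Up to a localization error, which vanishes by compactness, the two resulting values of $J$ are ordered by the maximum principle. The same function can be inserted between a subsolution and a test interface that is not a graph, and this gives part (i).

\section{Definitions and assumptions}

\subsection{Notation}
Points of $\R^{d+1}$ are written $X=(x,y)$, and $e=(0,1)$ is the vertical unit vector. Points of $E=\R^d\times[0,T]$ are written $P=(x,t)$. We put $\jb{x}=\sqrt{1+|x|^2}$, and for $f:\R^d\to(0,L)$,
\[
D_f^+=\{0<y<f(x)\},\qquad \Gamma_f=\{y=f(x)\},\qquad D_f^-=\{f(x)<y<L\}.
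\]
The norm of $C^{1,\gamma}=C^{1,\gamma}(\R^d)$, $0<\gamma\le1$, includes the supremum of the function and of its gradient. A family is \emph{uniformly admissible} if all its values lie in one compact subinterval of $(0,L)$. The semicontinuous envelopes of $u$ are $u^*$ and $u_*$. The upper half-relaxed limit is $(\ulim u_k)(X)=\limsup_{k\to\infty,\,Y\to X}u_k(Y)$. Finally, $\M^+(A)$ and $\M^-(A)$ are the maximum and the minimum of $\operatorname{tr}(BA)$ over $\lambda\,\mathrm{Id}\le B\le\Lambda\,\mathrm{Id}$, where $0<\lambda\le\Lambda$.

\subsection{Assumptions}\label{sec:assume}
\begin{enumerate}[(a)]
\item For $i=1,2$, we have $F_i(0,0)=0$ and
\[
\M^-(A-A')-\Lambda|p-p'|\le F_i(A,p)-F_i(A',p')\le\M^+(A-A')+\Lambda|p-p'|.
\]
\item $G(a,b)$ is continuous on $[0,\infty)^2$, nondecreasing in $a$ and nonincreasing in $b$.
\item For each $b$, $G(a,b)\ge0$ when $a$ is large. If $L<\infty$, then also, for each $a$, $G(a,b)\le0$ when $b$ is large.
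\end{enumerate}
Assumption (c) is used only for existence. In \cite{CGS}, $\partial_aG$ and $-\partial_bG$ lie between two positive constants. Such a $G$ extends continuously to $[0,\infty)^2$ and satisfies (b) and (c).

\subsection{Mirror symmetry}
The substitution $\tilde U(x,y)=-U(x,L-y)$, $\tilde f=L-f$ exchanges the two phases, and it exchanges subsolutions with supersolutions. (If $L=\infty$, use $0$ in place of $L$ in these formulas.) It replaces $F_i(A,p)$ by $-F_i(-RAR,-Rp)$, where $R$ is the reflection in $y$, and $G(a,b)$ by $-G(b,a)$. So it preserves the assumptions.

We therefore omit the mirror images of proofs. Every proof treats the two phases separately and remains valid if either is deleted. This covers the one-phase problem and its mirror image.

\subsection{Facts about elliptic equations}
Let $F$ satisfy (a). We abbreviate the viscosity inequality $F(D^2u,\nabla u)\ge0$ to $F[u]\ge0$. We use the following classical results.

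\begin{enumerate}[(E1)]
\item \emph{Comparison.} Let $\Omega$ be an open subset of a slab $\{0<y<\ell\}$. Let $u$ and $-v$ be upper semicontinuous and bounded above on $\overline\Omega$, with $F[u]\ge0\ge F[v]$ in $\Omega$. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\item \emph{Stability.} If the $u_k$ are uniformly bounded and $F[u_k]\ge0$, then $F[\ulim u_k]\ge0$; likewise for supersolutions \cite[Section 6]{CIL}.
\item \emph{Solvability.} In a bounded domain with a uniform exterior cone condition, $F[u]=0$ has a continuous solution with any prescribed continuous boundary values \cite{CKLS}.
\item \emph{Regularity.} Let $\partial\Omega\cap B_{2r}$ be empty or a $C^{1,\gamma}$ graph. Let $u\in C(\overline\Omega\cap B_{2r})$ satisfy $|u|\le1$, solve $F[u]=0$, and be constant on $\partial\Omega\cap B_{2r}$. Then $\|u\|_{C^{1,\alpha}(\overline\Omega\cap B_r)}\le C$. Here $\alpha=\alpha(d,\lambda,\Lambda,\gamma)>0$, and $C$ depends in addition only on $r$ and the norm of the graph. See \cite[Remark 3.2]{Tru} and \cite{LWZ}.
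\item \emph{Strong maximum principle and Hopf lemma.} A nonnegative solution in a connected open set is positive or identically zero. In the first case it has positive slope at any smooth boundary point where it vanishes \cite{BD}.
\end{enumerate}

Fact (E4) is already needed to define $I^\pm$. Fact (E1) is usually stated for a bounded domain and a strict supersolution \cite[Theorem 3.3 and Section 5.C]{CIL}. To reduce to that case, let $w=\jb{x}+A(e^{\mu\ell}-e^{\mu y})$ with $\mu=2\Lambda/\lambda$. Then $\M^+(D^2w)+\Lambda|\nabla w|\le\Lambda(d+1-A\mu)\le-1$ for large $A$. So $v+\eta w$ is a strict supersolution that exceeds $u$ for large $|x|$, and we let $\eta\to0$.

\section{Background}

Viscosity solutions of the Hele-Shaw problem were introduced by Kim \cite{Kim}. The proof of Theorem \ref{thm:main} in \cite{CGS} adapts Silvestre's arguments for integro-differential equations \cite{Sil}. It goes through a min-max representation of $I^\pm$. A second proof in \cite{CGS} avoids this representation, but keeps the three pieces of analysis listed in Section \ref{sec:intro}.

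Schwab, Tu and Turanova \cite{STT1} carried the method of \cite{CGS} over to the one-phase Muskat problem in all dimensions. Dong, Gancedo and Nguyen \cite{DGN1,DGN2} treated that problem for periodic Lipschitz data. These works also evaluate the operator at points of one-point regularity. A comparison principle for integro-differential equations with gradient and source terms appears in the recent preprint \cite{STT2}; we have not been able to compare its proof with ours.

The work closest to ours in method concerns flows of sets. Cardaliaguet \cite{Car}, Cardaliaguet and Rouy \cite{CR}, Cardaliaguet and Ley \cite{CL}, and Turanova and Zhang \cite{TZ} prove inclusion principles from versions of Ilmanen's interposition lemma. The Hele-Shaw results among these concern one phase and bounded sets, and they rest on interposition theorems for sets. For graphs, the interposed object is given by a formula whose properties take a few lines to check.

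\section{The free boundary operator}\label{sec:operator}

\subsection{The Dirichlet problem under a continuous graph}
In this section $f$ and $g$ are continuous admissible functions on $\R^d$. Theorem \ref{thm:main} allows an arbitrary modulus of continuity, so $\Gamma_f$ may contain irregular boundary points (see Remark \ref{rem:defs}). We therefore impose the boundary condition on $\Gamma_f$ in the viscosity sense.

\begin{definition}
A \emph{subsolution below $f$} is an upper semicontinuous function $u:\{y\ge0\}\to[0,1]$ that vanishes on $\{y>f(x)\}$ and satisfies $F_1[u]\ge0$ in all of $\{y>0\}$.
\end{definition}

For example, let $\Omega\subset D_f^+$ be open, and let $u:\overline\Omega\to[0,1]$ be a continuous solution that vanishes on $\partial\Omega\setminus\Gamma_0$. Its extension by zero is a subsolution below $f$. Indeed, a smooth function that touches it from above at a zero has a local minimum there.

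\begin{lemma}\label{lem:slide}
Let $f\le g+c$ with $c\ge0$, and let $u$ be a subsolution below $f$. Let $v\ge0$ be continuous in $D_g^+\cup\Gamma_0$, with $F_1[v]\le0$ in $D_g^+$ and $v=1$ on $\Gamma_0$. Then
\[
u(X+ce)\le\liminf_{h\downarrow0}v(X-he)\qquad\text{for all }X\in D_g^+\cup\Gamma_g .
\]
In particular, $u(\cdot+ce)\le v$ in $D_g^+$.
\end{lemma}

\begin{proof}
Extend $v$ by zero to $\Gamma_g$; the extension is lower semicontinuous. For $h>0$, the function $u(\cdot+(c+h)e)$ vanishes on $\Gamma_g$ and is at most $1$ on $\Gamma_0$. By (E1) it is at most $v$ in $D_g^+$. Evaluate this inequality at $X-he$.
\end{proof}

\begin{proposition}\label{prop:dirichlet}
\begin{enumerate}[(i)]
\item There is exactly one subsolution below $f$ that is continuous in $D_f^+\cup\Gamma_0$, equals $1$ on $\Gamma_0$, and solves $F_1=0$ in $D_f^+$. We denote it by $u_f$.
\item If $f\in C^{1,\gamma}$, then $u_f=0$ on $\Gamma_f$, and $\|u_f\|_{C^{1,\alpha}(\overline{D_f^+})}$ is bounded in terms of $\inf f$, $\|f\|_{C^{1,\gamma}}$ and $d,\lambda,\Lambda,\gamma$.
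\item Let $f_k$ be continuous and uniformly admissible, with $f_k\to f$ locally uniformly. Then $u_{f_k}\to u_f$ locally uniformly in $D_f^+\cup\Gamma_0$, and $\ulim u_{f_k}\le u_f$ everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u$ and $v$ both have the properties in (i), Lemma \ref{lem:slide} and the upper semicontinuity of $v$ give $u\le v$. This proves uniqueness.

Let $f\in C^{1,\gamma}$. By (E3), solve $F_1=0$ in $D_f^+\cap\{|x|<R\}$ with boundary values $1-y/f(x)$. The solutions take values in $[0,1]$. By (E4) and (E2), a subsequence converges as $R\to\infty$. The limit, extended by zero, has the properties in (i) and (ii).

Now let $f_k\to f$ as in (iii), and suppose that each $u_{f_k}$ exists. By (E4), every subsequence has a further subsequence that converges locally uniformly in $D_f^+\cup\Gamma_0$. Along it, $\ulim u_{f_k}$ has all the properties in (i), by (E2). Taking for $f_k$ the mollifications of $f$ proves existence. For general $f_k$, uniqueness identifies each of these subsequential limits with $u_f$, which proves (iii).
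\end{proof}

We define $U_f$ to be $u_f$ in $D_f^+\cup\Gamma_0$ and zero on $\Gamma_f$. In $D_f^-\cup\Gamma_L$ we define it by the mirror construction with $F_2$ (it is zero there if $L=\infty$). This is what we mean by the solution of
\begin{align}\label{eq:D}
F_1[U]=0\text{ in }D_f^+,\qquad F_2[U]=0\text{ in }D_f^-,\qquad U=1,\ 0,\ -1\ \text{ on }\Gamma_0,\ \Gamma_f,\ \Gamma_L .
\end{align}
By (E1) and the example above, any bounded continuous solution of \eqref{eq:D} equals $U_f$. By (E5), $U_f>0$ in $D_f^+$, so the free boundary of $U_f$ is $\Gamma_f$.

\subsection{Basic properties}
For admissible $f\in C^{1,\gamma}$, Proposition \ref{prop:dirichlet}(ii) shows that $I^\pm(f,x)$ and $J(f,x)$ are well defined and bounded in $x$. The next lemma is all that the comparison principle requires of $J$.

\begin{lemma}\label{lem:J}
Let $f,g\in C^{1,\gamma}$ be admissible.
\begin{enumerate}[(J1)]
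\item $J(f(\cdot+z),x)=J(f,x+z)$ for all $x,z\in\R^d$.
\item If $f-g$ has a nonnegative global maximum at $x$, then $I^+(f,x)\le I^+(g,x)$ and $I^-(f,x)\ge I^-(g,x)$. Hence $J(f,x)\le J(g,x)$.
\item Let $f_k$ be uniformly admissible and bounded in $C^{1,\gamma}$. If $f_k\to f$ locally uniformly and $x_k\to x$, then $J(f_k,x_k)\to J(f,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(J1) follows from the uniqueness of $U_f$.

For (J2), let $c$ be the maximum. Lemma \ref{lem:slide} gives $u_f(\cdot+ce)\le u_g$ in $D_g^+$. Both sides vanish at $(x,g(x))$, and $\nabla f(x)=\nabla g(x)$. So $I^+(f,x)\le I^+(g,x)$. The inequality for $I^-$ is the mirror image.

For (J3), note that $\nabla f_k(x_k)\to\nabla f(x)$. The gradient of $u_{f_k}$ on $\Gamma_{f_k}$ is normal to $\Gamma_{f_k}$. So Proposition \ref{prop:dirichlet}(ii) gives, for small $h>0$ and uniformly in $k$,
\[
I^+(f_k,x_k)=\jb{\nabla f_k(x_k)}\,\frac{u_{f_k}(x_k,f_k(x_k)-h)}{h}+O(h^\alpha),
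\]
and the same formula holds for $f$ at $x$. Let $k\to\infty$, using Proposition \ref{prop:dirichlet}(iii), and then let $h\to0$. The same argument applies to $I^-$, and $G$ is continuous.
\end{proof}

\section{Comparison and existence for parabolic viscosity solutions}\label{sec:comparison}

\subsection{Test functions and stability}
For a function $\phi(x,t)$ and $P=(x,t)$, we write $J(\phi,P)=J(\phi(\cdot,t),x)$.

\begin{definition}\label{def:visc}
Let $P_0=(x_0,t_0)$ with $0<t_0\le T$. A \emph{test function} at $P_0$ is a function $\phi$ on $\R^d\times(t_0-r,t_0]$, for some $r\in(0,t_0)$, such that $\phi$ and $\partial_t\phi$ are continuous and $\phi(\cdot,t_0)$ is admissible and belongs to some $C^{1,\gamma}$. It \emph{touches $f$ from above} if $f\le\phi$ on that set and $f(P_0)=\phi(P_0)$.

An admissible upper semicontinuous function $f$ on $E$ is a \emph{subsolution} of \eqref{eq:P} if
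\begin{align}\label{eq:sub}
\partial_t\phi(P_0)\le J(\phi,P_0)
\end{align}
whenever a test function $\phi$ touches $f$ from above at $P_0$. \emph{Supersolutions} are defined symmetrically. A \emph{viscosity solution} is both a subsolution and a supersolution.
\end{definition}

This is the definition in \cite[Section 8]{CGS}. We have made the normalization $f(P_0)=\phi(P_0)$ explicit, because $J$ changes when a constant is added to $\phi$.

We say that $\phi$ \emph{touches $f$ smoothly} from above at $P_0$ if, in addition, $\phi$ is admissible and $C^\infty$ on $\R^{d+1}$ with bounded derivatives, and $f\le\phi$ on $E\cap\{|t-t_0|\le r\}$ for some $r>0$. Applied to a constant sequence, Lemma \ref{lem:stable} below shows that it suffices to check \eqref{eq:sub} for such $\phi$. In particular, restricting the H\"older exponent of the test functions, as \cite{CGS} does, gives the same solutions.

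To keep test functions admissible we truncate them. A \emph{cutoff} for a compact interval $\mathcal I\subset(0,L)$ is an admissible $\theta\in C^\infty(\R)$ such that $\theta(s)=s$ near $\mathcal I$, $0\le\theta'\le1$, and $\theta'$ has compact support. We use three immediate properties without further comment.
\begin{itemize}
\item If $f$ takes values in $\mathcal I$ and $f\le\phi$ (or $f\ge\phi$) with equality at $P$, the same holds for $\theta(\phi)$, and $\theta(\phi)=\phi$ near $P$.
\item If $\phi-\psi$ has a nonnegative maximum at $x$, and $\phi(x),\psi(x)\in\mathcal I$, then so does $\theta(\phi)-\theta(\psi)$.
\item $\|\theta(\phi)\|_{C^{1,\gamma}}$ is bounded in terms of $\theta$ and $\|\nabla\phi\|_{C^{0,\gamma}}$, even if $\phi$ is unbounded.
\end{itemize}

\begin{lemma}\label{lem:stable}
Let $f_k$ be upper semicontinuous and uniformly admissible on $E$. Suppose that \eqref{eq:sub} holds whenever $\phi$ touches some $f_k$ smoothly from above. Then $f=\ulim f_k$ is a subsolution.
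\end{lemma}

\begin{proof}
Let $\phi$ touch $f$ from above at $P_0$. Put $\phi_0=\phi(\cdot,t_0)$, $p=\partial_t\phi(P_0)$ and $\beta(x)=\jb{x-x_0}-1$. Let $\theta$ be a cutoff for an interval containing the values of $\phi_0$ and of all the $f_k$. Fix $\eta>0$ and set
\[
\psi(x,t)=\phi_0(x)+\eta\beta(x)+(p-\eta)(t-t_0).
\]
For small $r>0$ we have
\begin{align}\label{eq:strict}
f<\psi\quad\text{on }\big(\R^d\times[t_0-r,t_0]\big)\setminus\{P_0\}.
\end{align}
This holds for $x$ near $x_0$ because $\partial_t\phi>p-\eta$ near $P_0$. It holds for large $|x|$ because $\beta\to\infty$. On the remaining compact annulus it holds by continuity, since $\phi<\psi$ there at time $t_0$.

After passing to a subsequence, there are $P_k=(x_k,t_k)\to P_0$ with $f_k(P_k)\to f(P_0)$. Let $\kappa(t)\ge0$ be smooth and nondecreasing, with bounded derivatives, and zero exactly for $t\le t_0$. Choose $K_k\to\infty$ with $K_k\kappa(t_k)\to0$. Let $\psi_k$ be obtained from $\psi+K_k\kappa(t)$ by mollifying $\phi_0$ at scale $1/k$. The function $f_k-\psi_k$ attains its maximum $M_k$ over $\R^d\times[t_0-r,T]$ at some $Q_k=(z_k,s_k)$. Evaluating it at $P_k$ gives $M_k\ge o(1)$, while
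\[
M_k+K_k\kappa(s_k)=f_k(Q_k)-\psi(Q_k)+o(1).
\]
Thus $Q_k$ is bounded, $\kappa(s_k)\to0$, and $f\ge\psi$ at every limit point of $Q_k$. By \eqref{eq:strict}, $Q_k\to P_0$, and then $M_k+K_k\kappa(s_k)\to0$.

For large $k$, the function $\theta(\psi_k+M_k)$ touches $f_k$ smoothly from above at $Q_k$. Since $\kappa'\ge0$, the hypothesis and (J3) give
\[
p-\eta\le J\big(\theta(\psi_k+M_k),Q_k\big)\longrightarrow J\big(\theta(\phi_0+\eta\beta),x_0\big).
\]
Letting $\eta\to0$ and using (J3) again, we obtain $p\le J(\phi_0,x_0)$.
\end{proof}

\subsection{The insertion lemma}
For $\ep,\tau>0$ let $q(x,t)=|x|^2/\ep+t^2/\tau$. Given a bounded function $f$ on $E$, define its sup-convolution $f^q$ and its Lasry--Lions regularization $\Phi$ on $\R^{d+1}$ by
\[
f^q(Q)=\sup_{P\in E}\{f(P)-q(P-Q)\},\qquad \Phi(Z)=\inf_{Q\in\R^{d+1}}\{f^q(Q)+2q(Q-Z)\}.
\]
Since $q(P-Q)\le2q(P-Z)+2q(Q-Z)$, we have
\begin{align}\label{eq:sandwich}
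f(P)-2q(P-Z)\le\Phi(Z)\le f^q(Q)+2q(Q-Z)\qquad\text{for }P\in E,\ \ Q,Z\in\R^{d+1}.
\end{align}
The function $\Phi-2q$ is concave, being an infimum of affine functions. Similarly, $f^q+q$ is convex. By the parallelogram law,
\[
\Phi(Z)+2q(Z)=\inf_Q\{(f^q+q)(Q)+q(Q-2Z)\}.
\]
The expression in braces is jointly convex in $(Q,Z)$, so $\Phi+2q$ is convex. A function that is both semiconcave and semiconvex has a Lipschitz gradient. Together with \eqref{eq:sandwich}, this gives
\begin{align}\label{eq:LL}
\Phi\in C^1(\R^{d+1}),\qquad |D_x^2\Phi|\le4/\ep,\qquad f\le\Phi\le f^q\le\sup f\ \text{ on }E.
\end{align}
In particular, the slices $\Phi(\cdot,t)$, $0\le t\le T$, are bounded in $C^{1,1}$ \emph{independently of $\tau$}.

The next lemma transfers the subsolution inequality from $f$ to a function that touches an arbitrary obstacle $v$ from below.

\begin{lemma}\label{lem:insert}
Let $f$ be a subsolution and let $v$ be a real function on a set $E'\subset E$. Suppose that
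\begin{align}\label{eq:double}
f(P)-v(Q)-q(P-Q),\qquad (P,Q)\in E\times E',
\end{align}
attains a maximum $M\ge0$ at $(\hat P,\hat Q)$, where the time of $\hat P$ is positive. Put
\[
H=\tfrac12(\hat P-\hat Q),\qquad \phi=\Phi(\cdot+H)-2q(H)-M .
\]
If $\theta$ is a cutoff for an interval containing $v(\hat Q)$ and the values of $f$, then
\[
\phi\le v\ \text{ on }E',\qquad \phi(\hat Q)=v(\hat Q),\qquad \partial_t\phi(\hat Q)\le J(\theta(\phi),\hat Q).
\]
\end{lemma}

\begin{proof}
The point $\hat Q+H$ lies in $E$, so the slice of $\phi$ through $\hat Q$ is in $C^{1,1}$. Let $c=f(\hat P)-v(\hat Q)=M+4q(H)\ge0$. By the definition of $M$, we have $f^q\le v+M$ on $E'$. So \eqref{eq:sandwich}, with $Z=P-H$ and with $Z=Q+H$, gives
\[
f(P)\le\phi(P-2H)+c\ \text{ on }E,\qquad \phi(Q)\le v(Q)\ \text{ on }E'.
\]
These are equalities at $\hat P$ and $\hat Q$, because $f(\hat P)\le\phi(\hat Q)+c\le v(\hat Q)+c=f(\hat P)$. Hence $\theta(\phi(\cdot-2H)+c)$ touches $f$ from above at $\hat P$. By \eqref{eq:sub}, (J1) and (J2),
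\[
\partial_t\phi(\hat Q)\le J(\theta(\phi+c),\hat Q)\le J(\theta(\phi),\hat Q).\qedhere
\]
\end{proof}

\subsection{Comparison}

\begin{theorem}\label{thm:comparison}
Let $f$ be a subsolution and $g$ a supersolution of \eqref{eq:P}. Suppose that $f(\cdot,0)\le h+m$ and $h\le g(\cdot,0)$, where $h$ is bounded and uniformly continuous and $m\ge0$ is a constant. Then $f\le g+m$ on $E$.
\end{theorem}

\begin{proof}
Suppose that $f(P_1)>g(P_1)+m$. Fix $\sigma>0$ so small that, for all small $\eta>0$, the function
\[
v=g+m+\sigma(1+t)+\eta\jb{x}
\]
satisfies $f(P_1)>v(P_1)$. Fix $\ep>0$ such that $h(x)-h(z)\le\sigma+|x-z|^2/\ep$ for all $x,z$. Let $\theta$ be a cutoff for an interval $\mathcal I$ containing the values of $f$ and $g$.

For each small $\eta$ and each $\tau$, the function \eqref{eq:double} with $E'=E$ attains a maximum $M\ge f(P_1)-v(P_1)>0$. As $\tau\to0$ with $\eta$ fixed, the maximizers $(\hat P,\hat Q)$ stay bounded and the difference of their times tends to zero. If one of the two times were zero along a sequence $\tau\to0$, semicontinuity would give points $x,z$ with
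\[
0<f(x,0)-v(z,0)-|x-z|^2/\ep\le h(x)-h(z)-\sigma-|x-z|^2/\ep\le0 .
\]
So we can fix $\tau=\tau(\eta)$ for which both times are positive.

Since $g(\hat Q)\le v(\hat Q)\le f(\hat P)$, we have $v(\hat Q)\in\mathcal I$. Let $\phi$ be given by Lemma \ref{lem:insert}, and put $\psi=\phi-m-\sigma(1+t)-\eta\jb{x}$. Then $\theta(\psi)$ touches $g$ from below at $\hat Q$, so $\partial_t\phi(\hat Q)-\sigma\ge J(\theta(\psi),\hat Q)$. Combining this with Lemma \ref{lem:insert} and (J1), we get
\begin{align}\label{eq:gap}
\sigma\le J(\theta(\phi_\eta),0)-J(\theta(\psi_\eta),0),
\end{align}
where $\phi_\eta(x)=\phi(\hat Q+(x,0))$ and $\psi_\eta(x)=\psi(\hat Q+(x,0))$.

Now let $\eta\to0$. The values of $\phi_\eta$ and $\psi_\eta$ at $0$ lie in $\mathcal I$. By \eqref{eq:LL}, their gradients and Hessians are bounded independently of $\eta$. Moreover $\phi_\eta\ge\psi_\eta$ and $|\nabla(\phi_\eta-\psi_\eta)|\le\eta$. So, along a subsequence, $\phi_\eta\to\bar\phi$ and $\psi_\eta\to\bar\phi-c$ locally uniformly, for some constant $c\ge0$. By (J3) and (J2), the right side of \eqref{eq:gap} tends to
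\[
J(\theta(\bar\phi),0)-J(\theta(\bar\phi-c),0)\le0 .
\]
This contradicts $\sigma>0$.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:existence}
If $f_0$ is admissible and uniformly continuous, then \eqref{eq:P} has a unique viscosity solution with $f(\cdot,0)=f_0$.
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{thm:comparison}.

\emph{Step 1.} (Barriers.) Let $c\in(0,L)$ be a constant and $\mu=\Lambda/\lambda$. The function $w=(e^{\mu(c-y)}-1)/(e^{\mu c}-1)$ solves $\M^-(D^2w)-\Lambda|\nabla w|=0$. By (E1), $w\le u_c$ in $D_c^+$, so $I^+(c)\ge\mu/(e^{\mu c}-1)$. Thus $I^+(c)\to\infty$ as $c\to0$, while $I^-(c)$ stays bounded by (J2). By (b) and (c), there is a constant $\underline c\in(0,\inf f_0)$ with $J(\underline c)\ge0$. Symmetrically, if $L<\infty$, there is $\overline c\in(\sup f_0,L)$ with $J(\overline c)\le0$. If $L=\infty$, put $\overline c=\infty$.

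For $\eta>0$, let $h_\eta$ be a mollification of $f_0$ with $|h_\eta-f_0|\le\eta$, and let $C_\eta=\sup|J(h_\eta,\cdot)|$. Define
\[
\underline f_\eta=\max\{h_\eta-\eta-C_\eta t,\ \underline c\},\qquad
\overline f_\eta=\min\{h_\eta+\eta+C_\eta t,\ \overline c\}.
\]
Let $\phi$ touch $\underline f_\eta$ from above at $P=(x,t)$. Depending on which term gives the maximum at $P$, (J2) yields
\[
\partial_t\phi(P)\le-C_\eta\le J(h_\eta,x)\le J(\phi,P)\qquad\text{or}\qquad\partial_t\phi(P)\le0\le J(\underline c)\le J(\phi,P).
\]
So $\underline f_\eta$ is a subsolution. In the same way, $\overline f_\eta$ is a supersolution.

\emph{Step 2.} (The largest subsolution.) Let $\mathcal S$ be the set of subsolutions $u\ge\underline c$ with $u(\cdot,0)\le f_0$, and let $f=\sup\mathcal S$. By Step 1 and Theorem \ref{thm:comparison}, $\underline f_\eta\le f\le\overline f_\eta$ for all $\eta$. Hence $\mathcal S$ is uniformly admissible, and $f^*=f_*=f_0$ at $t=0$.

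Let $\phi$ touch $f^*$ from above at $P_0$. Choose $u_k\in\mathcal S$ and $P_k\to P_0$ with $u_k(P_k)\to f^*(P_0)$. Then $\phi$ touches $\ulim u_k$ from above at $P_0$, so \eqref{eq:sub} holds by Lemma \ref{lem:stable}. Therefore $f^*\in\mathcal S$ and $f=f^*$.

\emph{Step 3.} ($f_*$ is a supersolution.) Suppose not. By the mirror image of Lemma \ref{lem:stable}, some $\phi$ touches $f_*$ smoothly from below at a point $P_0$ where $\partial_t\phi<J(\phi)$. Say $\phi\le f_*$ on $E_r=E\cap\{|t-t_0|\le r\}$, with $r<t_0$. Put
\[
\beta(P)=\frac{|P-P_0|^2}{1+|P-P_0|^2},\qquad \psi=\phi+\eta(\eta-\beta),\qquad N=\{\beta\le\eta\}.
\]
For small $\eta>0$, the function $\psi$ is admissible, $N\subset\{|t-t_0|<r\}$, and $\partial_t\psi<J(\psi)$ on $N$ by (J3). Let $u=\max\{f,\psi\}$ on $E_r$ and $u=f$ elsewhere. Then $u=f$ outside $N$, and $u$ is upper semicontinuous.

A test function $\chi$ that touches $u$ from above touches either $f$, or $\psi$ at a point of $N$. In the second case, $\partial_t\chi\le\partial_t\psi<J(\psi)\le J(\chi)$ at that point, by (J2). So $u\in\mathcal S$. Hence $\psi\le f$ on $E_r$, which gives $\psi(P_0)\le f_*(P_0)$. But $\psi(P_0)=f_*(P_0)+\eta^2$, a contradiction.

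Theorem \ref{thm:comparison} now gives $f\le f_*$. So $f$ is continuous and is a solution.
\end{proof}

\section{Viscosity solutions of the free boundary problem}\label{sec:FB}

\subsection{Test interfaces}
We follow \cite[Section 9]{CGS}. A \emph{test interface} is a smoothly moving smooth hypersurface $S(t)\subset\Sigma$, for $t$ in an interval $[t_1,t_0]\subset[0,T]$ with $t_1<t_0$. Each $S(t)$ lies at positive distance from $\partial\Sigma$ and splits $\Sigma$ into two open components: $S^+(t)$, adjacent to $\Gamma_0$, and $S^-(t)$, adjacent to $\Gamma_L$. The interface need not be a graph, and no uniform smoothness at infinity is assumed.

We write $V_S$ for the outward normal velocity of $S^+$. We write $U_S(\cdot,t)$ for the continuous solution of \eqref{eq:D} with $S^\pm(t)$ and $S(t)$ in place of $D_f^\pm$ and $\Gamma_f$, with $0\le\pm U_S\le1$ in $S^\pm(t)$. It is unique by (E1), unless $S^+(t)$ has infinite height. In that case any such solution may be used.

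Let $f$ be continuous and admissible on $E$. We say that $S$ \emph{touches $\Gamma_f$ from above} at $(X_0,t_0)$ if $X_0\in S(t_0)\cap\Gamma_{f(\cdot,t_0)}$ and $D^+_{f(\cdot,t)}\subset\overline{S^+(t)}$ for $t\in[t_1,t_0]$. Every point of $S(t)$ is a limit of points of $S^-(t)$, so this inclusion gives
\begin{align}\label{eq:nested}
D^+_{f(\cdot,t)}\subset S^+(t)\qquad\text{and}\qquad S^-(t)\subset D^-_{f(\cdot,t)}.
\end{align}
Touching from below is the mirror notion.

\begin{definition}\label{def:FB}
A function $U$ is a \emph{viscosity solution} of \eqref{eq:FB} with free boundary $\Gamma_f$ if $U(\cdot,t)$ solves \eqref{eq:D} for $f(\cdot,t)$ at every time $t$, and
\begin{align}\label{eq:FBsub}
V_S\le G(\partial_n^+U_S,\partial_n^-U_S)\qquad\text{at }(X_0,t_0)
\end{align}
whenever a test interface $S$ touches $\Gamma_f$ from above at $(X_0,t_0)$, with the reverse inequality when $S$ touches from below.
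\end{definition}

\begin{rem}\label{rem:defs}
For bounded continuous $U$, this says that $U$ is a subsolution and a supersolution in the sense of \cite{CGS}, with the equation for $F_2$ imposed above the whole graph, as in \eqref{eq:FB}. In general, $U_f$ is continuous in $(X,t)$ off the graph, by Proposition \ref{prop:dirichlet}(iii). Hence $U_f$ satisfies Definition \ref{def:FB} exactly when $(U_f)^*$ is a subsolution and $(U_f)_*$ is a supersolution in the sense of \cite{CGS}.

Passing to envelopes, as in \cite{Kim}, cannot be avoided for a general modulus. If $d=2$, $F_1=\Delta$, and $f_0(x)=1+1/\log(1/|x|)$ near $0$, then $\Gamma_{f_0}$ contains Lebesgue's spine and \eqref{eq:D} has no continuous solution.
\end{rem}

\subsection{From the parabolic equation to the free boundary problem}

\begin{proposition}\label{prop:FB}
Let $f$ be a continuous subsolution of \eqref{eq:P}. If a test interface $S$ touches $\Gamma_f$ from above at $(X_0,t_0)$, then \eqref{eq:FBsub} holds.
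\end{proposition}

\begin{proof}
Write $g=f(\cdot,t_0)$ and $W=U_S(\cdot,t_0)$. Fix $a>\partial_n^+W(X_0)$ and $0<b<\partial_n^-W(X_0)$, which is possible by (E5). Since $G$ is continuous, it suffices to prove that $V_S(X_0,t_0)\le G(a,b)$.

By \eqref{eq:nested}, Lemma \ref{lem:slide} applies to $u=u_g$ and $v=W$. Its mirror image applies to $u=\max\{-W,0\}$ and $v=-U_g$. We obtain
\begin{align}\label{eq:order}
u_g\le W\ \text{ on }\overline{D_g^+},\qquad U_g\le W\ \text{ in }S^-(t_0).
\end{align}

\emph{Step 1.} (A local barrier.) Near $(X_0,t_0)$, write $S^\pm=\{\pm\rho_0>0\}$, where $\rho_0$ is smooth and $|\nabla\rho_0(X_0,t_0)|=1$. Then $V_S=\partial_t\rho_0$ at $(X_0,t_0)$. Put
\[
\rho=\rho_0+|X-X_0|^2+(t-t_0)^2,\qquad w=\rho-K\rho^2 .
\]
At $(X_0,t_0)$ we have $\M^+(D^2w)+\Lambda|\nabla w|\le\M^+(D^2\rho)-2K\lambda+\Lambda$. Fix $K>0$ so that this is negative. Let $B=B_r(X_0)$ and $C=\overline B\times[t_0-r,t_0]$, with $r$ small. Then, on $C$, we have $\nabla\rho\ne0$, the functions $w$ and $\rho$ have the same sign, and
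\begin{align}\label{eq:barrier}
F_1[aw]<0,\qquad F_2[bw]<0 .
\end{align}
We can also arrange that, at time $t_0$,
\begin{align}\label{eq:sphere}
W<aw\ \text{ on }\partial B\cap\{\rho_0\ge0\},\qquad W<bw\ \text{ on }\partial B\cap\{\rho\le0\}.
\end{align}
Indeed, pick $a',b'$ with $\partial_n^+W(X_0)<a'<a$ and $b<b'<\partial_n^-W(X_0)$. By (E4), $W/\rho_0\to\partial_n^\pm W(X_0)$ as $X\to X_0$ in $S^\pm(t_0)$. So, for small $r$, we have $W\le a'\rho_0<a'\rho\le aw$ on the first set and $W\le b'\rho_0<b'\rho\le bw$ on the second.

\emph{Step 2.} (Inserting a graph.) Consider the compact set $\mathcal Z=C\cap\{\rho\le0\}$. It contains $(X_0,t_0)$. All its other points lie in $S^-$, and hence strictly above the graph of $f$. On the projection $E'$ of $\mathcal Z$, define
\[
v(x,t)=\min\{y:(x,y,t)\in\mathcal Z\}.
\]
Take $\tau=\ep$. Then \eqref{eq:double} attains a maximum $M\ge0$ at some $(\hat P,\hat Q)$. Write $\hat Q=(x_\ep,t_\ep)$ and $X_\ep=(x_\ep,v(\hat Q))$.

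As $\ep\to0$, $q(\hat P-\hat Q)$ stays bounded, so $H=\frac12(\hat P-\hat Q)\to0$. Since $M\ge0$, each limit point of $(X_\ep,t_\ep)$ is a point of $\mathcal Z$ on or below the graph of $f$. Hence $(X_\ep,t_\ep)\to(X_0,t_0)$, and $M+4q(H)=f(\hat P)-v(\hat Q)\to0$.

For small $\ep$, let $\phi$ be given by Lemma \ref{lem:insert}, and put $g_\ep=\phi(\cdot,t_\ep)$. Since $f$ is continuous, $f^q\to f$ locally uniformly on $E$. By \eqref{eq:LL} and the formula for $\phi$, the $g_\ep$ are uniformly admissible and converge to $g$ locally uniformly. We may therefore take a cutoff with $\theta(g_\ep)=g_\ep$, and the lemma gives
\begin{align}\label{eq:inserted}
\rho>0\ \text{ on }C\cap\{y<\phi(x,t)\},\qquad \partial_t\phi(\hat Q)\le J(g_\ep,x_\ep).
\end{align}
Thus $\rho(x,\phi(x,t),t)\ge0$ for $(x,t)$ near $\hat Q$ with $t\le t_\ep$, with equality at $\hat Q$. So at $(X_\ep,t_\ep)$ we have
\[
\partial_y\rho\le0,\qquad\nabla_x\rho=-\partial_y\rho\,\nabla\phi,\qquad\partial_t\rho\le-\partial_y\rho\,\partial_t\phi .
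\]
It follows that $n=\nabla\rho/|\nabla\rho|$ is the inward normal to $D^+_{g_\ep}$ at $X_\ep$, that $|\nabla\rho|=-\partial_y\rho\,\jb{\nabla\phi}$, and that
\begin{align}\label{eq:velocity}
\frac{\partial_t\rho}{|\nabla\rho|}(X_\ep,t_\ep)\le G\big(I^+(g_\ep,x_\ep),\,I^-(g_\ep,x_\ep)\big).
\end{align}

\emph{Step 3.} (The slopes of $U_{g_\ep}$.) Write $\rho_\ep=\rho(\cdot,t_\ep)$ and $w_\ep=w(\cdot,t_\ep)$.

By Proposition \ref{prop:dirichlet}(iii), \eqref{eq:order} and \eqref{eq:sphere}, we have $\ulim u_{g_\ep}<aw(\cdot,t_0)$ on $\partial B\cap\overline{D_g^+}$. By compactness, $U_{g_\ep}\le aw_\ep$ on $\partial B\cap\overline{D^+_{g_\ep}}$ for small $\ep$. On $B\cap\Gamma_{g_\ep}$ we have $U_{g_\ep}=0\le aw_\ep$, by \eqref{eq:inserted}. So \eqref{eq:barrier} and (E1) give
\[
U_{g_\ep}\le aw_\ep\quad\text{in }B\cap D^+_{g_\ep}.
\]

The compact set $\partial B\cap\{\rho(\cdot,t_0)\le0\}$ lies in $S^-(t_0)\subset D_g^-$, where $U_{g_\ep}\to U_g$ locally uniformly. By \eqref{eq:order} and \eqref{eq:sphere}, $U_{g_\ep}\le bw_\ep$ on $\partial B\cap\{\rho_\ep\le0\}$ for small $\ep$. By \eqref{eq:inserted}, $U_{g_\ep}\le0=bw_\ep$ on $B\cap\{\rho_\ep=0\}$, and the open set $B\cap\{\rho_\ep<0\}$ lies in $D^-_{g_\ep}$. So \eqref{eq:barrier} and (E1) give
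\[
U_{g_\ep}\le bw_\ep\quad\text{in }B\cap\{\rho_\ep<0\}.
\]

Both $U_{g_\ep}$ and $w_\ep$ vanish at $X_\ep$. Differentiating the last two inequalities in the directions $n$ and $-n$, respectively, we find
\[
I^+(g_\ep,x_\ep)\le a\,|\nabla\rho_\ep(X_\ep)|,\qquad I^-(g_\ep,x_\ep)\ge b\,|\nabla\rho_\ep(X_\ep)| .
\]
Insert these bounds in \eqref{eq:velocity}, using the monotonicity of $G$, and let $\ep\to0$. The result is $V_S(X_0,t_0)\le G(a,b)$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\emph{Part (i).} If $f$ solves \eqref{eq:P}, then $U_f$ solves \eqref{eq:FB}, by Proposition \ref{prop:FB} and its mirror image.

Conversely, let $U_f$ solve \eqref{eq:FB}, and let $\phi$ touch $f$ smoothly from above at $P_0$. The graph of $\phi$ is a test interface $S$ that touches $\Gamma_f$ from above. It has $U_S=U_\phi$ and $V_S=\partial_t\phi/\jb{\nabla\phi}$, so \eqref{eq:FBsub} is exactly \eqref{eq:sub}. By Lemma \ref{lem:stable} with $f_k=f$, the function $f$ is a subsolution. By symmetry it is also a supersolution.

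\emph{Part (ii).} Fix $z\in\R^d$. By (J1), $f(x+z,t)$ is a solution, and $f(x+z,0)\le f(x,0)+\omega(|z|)$. Theorem \ref{thm:comparison}, with $h=f(\cdot,0)$ and $m=\omega(|z|)$, gives $f(x+z,t)\le f(x,t)+\omega(|z|)$ on $E$. Since $z$ is arbitrary, $f(\cdot,t)$ has the modulus $\omega$.

\emph{Part (iii).} Theorem \ref{thm:existence} gives the unique solution $f$ of \eqref{eq:P}, and $U_f$ solves \eqref{eq:FB} by (i). Let $U$ be any viscosity solution of \eqref{eq:FB} with free boundary $\Gamma_g$, where $g(\cdot,0)=f_0$. Then $U=U_g$, because the solution of \eqref{eq:D} is unique. By (i), $g$ solves \eqref{eq:P}. Hence $g=f$ and $U=U_f$. \qed

\section{Comments on the assumptions}

\subsection{Rotational invariance and the velocity law}
The authors of \cite{CGS} ask whether rotational invariance can be dropped. For their Theorem 1.1 it can, since we only ever translate domains. Our assumptions also admit the law $G(a,b)=a^2-b^2$, which is not globally Lipschitz. The Lipschitz estimate and min-max formula of \cite[Theorem 1.4]{CGS} are a separate result. We neither use nor reprove them, and we make no claim about them without rotational invariance.

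\subsection{Translation invariance}
This hypothesis is essential to our argument. Vertical translations give Lemma \ref{lem:slide} and (J2). Horizontal translations let one test function serve at the two different points $\hat P$ and $\hat Q$ in Lemma \ref{lem:insert}. For one-phase flows of bounded sets with variable coefficients, see \cite{TZ}.

\begin{thebibliography}{99}

\bibitem{BD} M. Bardi and F. Da Lio, \emph{On the strong maximum principle for fully nonlinear degenerate elliptic equations}, Arch. Math. (Basel) 73 (1999), 276--285.

\bibitem{Ber} P. Bernard, \emph{Lasry--Lions regularization and a lemma of Ilmanen}, Rend. Semin. Mat. Univ. Padova 124 (2010), 221--229.

\bibitem{Car} P. Cardaliaguet, \emph{On front propagation problems with nonlocal terms}, Adv. Differential Equations 5 (2000), 213--268.

\bibitem{CL} P. Cardaliaguet and O. Ley, \emph{Some flows in shape optimization}, Arch. Ration. Mech. Anal. 183 (2007), 21--58.

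\bibitem{CR} P. Cardaliaguet and E. Rouy, \emph{Viscosity solutions of increasing flows of sets. Application of the Hele-Shaw problem for power-law fluids}, SIAM J. Math. Anal. 38 (2006), 143--165.

\bibitem{CGS} H. A. Chang-Lara, N. Guillen and R. W. Schwab, \emph{Some free boundary problems recast as nonlocal parabolic equations}, Nonlinear Anal. 189 (2019). Numbering refers to the first version of arXiv:1807.02714.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{CKLS} M. G. Crandall, M. Kocan, P.-L. Lions and A. \'Swi\c{e}ch, \emph{Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations}, Electron. J. Differential Equations 1999, No. 24, 1--20.

\bibitem{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

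\bibitem{DGN1} H. Dong, F. Gancedo and H. Q. Nguyen, \emph{Global well-posedness for the one-phase Muskat problem}, Comm. Pure Appl. Math. 76 (2023); arXiv:2103.02656.

\bibitem{DGN2} H. Dong, F. Gancedo and H. Q. Nguyen, \emph{Global well-posedness for the one-phase Muskat problem in 3D}, arXiv:2308.14230.

\bibitem{Ilm} T. Ilmanen, \emph{The level-set flow on a manifold}, Proc. Sympos. Pure Math. 54, Part 1, Amer. Math. Soc., 1993, 193--204.

\bibitem{Ish} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. 55 (1987), 369--384.

\bibitem{Kim} I. C. Kim, \emph{Uniqueness and existence results on the Hele-Shaw and the Stefan problems}, Arch. Ration. Mech. Anal. 168 (2003), 299--328.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{LWZ} Y. Lian, L. Wang and K. Zhang, \emph{Pointwise regularity for fully nonlinear elliptic equations in general forms}, arXiv:2012.00324.

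\bibitem{STT1} R. Schwab, S. Tu and O. Turanova, \emph{Well-posedness for viscosity solutions of the one-phase Muskat problem in all dimensions}, arXiv:2404.10972.

\bibitem{STT2} R. Schwab, S. Tu and O. Turanova, \emph{Viscosity solutions for integro-differential equations with gradient and source terms}, arXiv:2611.34533.

\bibitem{Sil} L. Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.

\bibitem{Tru} N. S. Trudinger, \emph{H\"older gradient estimates for fully nonlinear elliptic equations}, Proc. Roy. Soc. Edinburgh Sect. A 108 (1988), 57--65.

\bibitem{TZ} O. Turanova and Y. P. Zhang, \emph{Well-posedness of a Hele-Shaw problem in general dimensions}, arXiv:2607.20395.

\end{thebibliography}

\end{document}
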